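\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\ca}{{\cal A}} \newcommand{\cb}{{\cal B}}
\newcommand{\ce}{{\cal E}} \newcommand{\cf}{{\cal F}}
\newcommand{\cg}{{\cal G}} \newcommand{\cl}{{\cal L}}
\newcommand{\cs}{{\cal S}}

\begin{document}

\noindent
{\Large\bf On the quasi-regularity of non-sectorial Dirichlet forms by approximation of excessive functions along the paths}

\vspace{7mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.}
We give a short proof of the theorem of L.~Beznea and G.~Trutnau on the quasi-regularity of a generalized Dirichlet form that can be compared with a semi-Dirichlet form, and on the standardness of its right process. A conditional variance computation gives the quasi-left continuity. One application of Choquet's theorem then gives the nest of compacts, the left limits, and the quasi-continuity of the resolvent. The sectorial case, due to P.J.~Fitzsimmons, is not assumed: it follows from the same argument. The density hypothesis of the original theorem turns out to be unnecessary for standardness and quasi-regularity.}

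\section{Introduction}

Quasi-regularity is the analytic property of a Dirichlet form that corresponds to good behaviour of the paths of its Markov process (see \cite{mr}, \cite{MaOvRo}, and \cite{St} for generalized, i.e.\ non-sectorial, forms). It is natural to ask whether it already follows from the existence of an associated right process. Fitzsimmons \cite{Fi} showed that it does for semi-Dirichlet forms; another proof is in \cite{BeBo04}. Beznea and Trutnau \cite[Theorem 3.3]{BT} extended this to a generalized Dirichlet form $\ce$, with right process $X$, which is compared with a semi-Dirichlet form $\ca$, with right process $Y$. They assume that the nests of $Y$ are nests of $X$, that $\ce$ dominates $\ca$, and that the $\ce$-potentials of bounded functions are dense in $D(\ca)$.

Their proof, the only one known to us, starts from Fitzsimmons' theorem. It constructs Ray topologies suited to both processes, using a Doob transform of one resolvent and a trivial modification of the other. It then appeals to the theory of regular excessive functions from \cite{BeBo04}, to a standardness criterion from \cite{Sh}, to a tightness theorem for processes with left limits, and to arguments from \cite[Section IV.3]{St}.

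Here we prove the full statement (Theorem \ref{main}) without these tools. An energy estimate shows that a dominated excessive function $v$ is a limit of potentials in $D(\ca)$, and the hypothesis on nests makes this convergence uniform along the paths. Applied to $v$ and $2v-v^2$, this shows that $v(X_T)$ has conditional variance zero at an increasing limit $T$ of stopping times, so $v(X)$ is quasi-left continuous. We then map the state space into a compact cube by countably many such functions. By Choquet's theorem the complement of the image has capacity zero, and tightness, standardness and quasi-continuity follow together. Apart from basic facts on martingales, right processes and forms, we use only the theorems of Choquet, Lusin--Souslin and Stampacchia, each stated where it is needed.

Several ingredients are known. That regularity of dominated excessive functions implies tightness and standardness is due to Beznea and Boboc (\cite[Sections 3.5 and 3.7]{BeBo04}; see \cite[Theorem 3.3]{BeBoRo}). Theorem \ref{criterion} is a pathwise version of this principle with a direct proof. Its variance argument adapts Blumenthal's proof of quasi-left continuity for Feller processes (see \cite{BG}). The embedding is a rudimentary form of the Ray--Knight method; for tightness through compactification see \cite{LyRo}, \cite{BeBo05} and, in the symmetric case, \cite{CF}. Lemma \ref{maximal} and the construction of quasi-continuous versions are classical (cf.\ \cite[Chapter III]{mr}). Lemma \ref{energy}$(i)$ and the density argument for Theorem \ref{main}$(iii)$ are adapted from \cite[Lemma 3.2]{BT}. All of these steps are proved below.

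Section \ref{s2} concerns a single right process and involves no form. In Section \ref{s3} its result is applied first to $Y$ and then to $X$.

\section{Standardness and nests of compacts}\label{s2}

Let $E$ be a metrizable Lusin space with Borel $\sigma$-algebra $\cb$, and let $\mu$ be a $\sigma$-finite measure on $E$. Fix a Borel function $f_o$ with $0<f_o\le1$ such that $\lambda:=f_o\cdot\mu$ is finite. Let $X$ be a Borel right process on $E$ with filtration $(\cf_t)$, lifetime $\zeta$ and resolvent $(U_\alpha)_{\alpha>0}$. Functions vanish at the cemetery, and ``a.s.'' refers to $P^\lambda$. We write $\cl$ for the space of bounded nearly Borel functions in $L^2(E,\mu)$, and $D_A:=\inf\{t\ge0\,|\,X_t\in A\}$.

We use the following basic properties of a $\beta$-excessive function $v$, $\beta>0$ (see \cite{Sh} or \cite[Appendix A]{CF}). The process $e^{-\beta t}v(X_t)$ is a right continuous supermartingale. The function $v$ is nearly Borel; in particular it is Borel on some $E_0\in\cb$ such that a.s.\ $X_t\in E_0$ for all $t<\zeta$. For open $O$, the reduced function $R^O_\beta v(x)=E^x[e^{-\beta D_O}v(X_{D_O})]$ is $\beta$-excessive, is dominated by $v$, equals $v$ on $O$, and is Borel if $v$ is. For $g\ge0$ the strong Markov property gives
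\begin{equation}\label{red}
R^O_\beta U_\beta g(x)=E^x\int_{D_O}^\infty e^{-\beta t}g(X_t)\,dt .
\end{equation}

An increasing sequence $(F_k)$ of closed sets is an {\it $X$-nest} if a.s., for every $t<\zeta$, the set $\{X_s\,|\,s\le t\}$ lies in some $F_k$. By (\ref{red}) this is equivalent, for any $\beta>0$, to
$$
c^\beta_\lambda(E\setminus F_k)\to0,\qquad\mbox{where }\ c^\beta_\lambda(O):=\lambda(R^O_\beta U_\beta f_o),
$$
which is the definition used in \cite{BT}. A function $u$ is {\it $X$-quasi-continuous} ($X$-q.c.) if its restriction to each member of some $X$-nest is continuous. In that case $t\mapsto u(X_t)$ is a.s.\ right continuous. Since $c^\beta_\lambda$ is countably subadditive, countably many $X$-q.c.\ functions admit a common nest.

The process is {\it $\mu$-tight} if there is an $X$-nest of compact sets. It is {\it $\mu$-standard} if a.s.\ it has left limits in $E$ on $(0,\zeta)$, and $X_{T_n}\to X_T$ a.s.\ on $\{T<\zeta\}$ for all stopping times $T_n\nearrow T$.

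Fix $\beta>0$. Let $\cs_\beta$ be the cone of $\beta$-excessive functions $v$ such that $v\le U_\beta g$ for some $0\le g\in\cl$. We consider the following condition.

\begin{enumerate}
\item[$(R)$] For every $v\in\cs_\beta$ there are $w_k\in U_\beta(\cl)$, $0\le w_k\le v$, such that a.s.\ $w_k(X_s)\to v(X_s)$ uniformly in $s\in[0,t]$, for every $t<\zeta$.
\end{enumerate}

\begin{lemma}\label{qlc}
Assume $(R)$. If $v\in\cs_\beta$ and $T_n\nearrow T$ are stopping times, then $v(X_{T_n})\to v(X_T)$ a.s.\ on $\{T<\zeta\}$.
\end{lemma}

\begin{proof}
By truncation and scaling we may assume that $T$ is bounded and $v\le1$. Put $\cg:=\bigvee_n\cf_{T_n}$. If $w$ is a difference of bounded $\beta$-excessive functions, then $\ell(w):=\lim_n w(X_{T_n})$ exists a.s.\ by supermartingale convergence, and it is $\cg$-measurable. For $w=U_\beta g$ with $g\in\cl$ we have
$$
e^{-\beta T_n}w(X_{T_n})=E^\lambda\Big[\int_{T_n}^Te^{-\beta t}g(X_t)\,dt+e^{-\beta T}w(X_T)\,\Big|\,\cf_{T_n}\Big].
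$$
The integral tends to $0$ in $L^1$ and $T$ is $\cg$-measurable. Hence
\begin{equation}\label{cond}
\ell(w)=E^\lambda[w(X_T)\,|\,\cg]\quad\mbox{a.s. on }\{T<\zeta\}.
\end{equation}
By $(R)$, this identity extends to every $w\in\cs_\beta$: use uniform convergence on $[0,T]$ on the left, and dominated convergence on the right.

The function $r\mapsto2r-r^2$ is concave and increasing on $[0,1]$ and vanishes at $0$. By Jensen's inequality, $2v-v^2\in\cs_\beta$. So (\ref{cond}) holds for $v$ and for $v^2$, and a.s.\ on $\{T<\zeta\}$
$$
E^\lambda\big[(v(X_T)-\ell(v))^2\,\big|\,\cg\big]=\ell(v^2)-2\ell(v)^2+\ell(v)^2=0 .
$$
A nonnegative random variable vanishes a.s.\ on the set where its conditional expectation vanishes. Thus $v(X_T)=\ell(v)$ a.s.\ on $\{T<\zeta\}$.
\end{proof}

We recall {\it Choquet's theorem} (see \cite[Appendix A.1]{fot}). Let $\kappa$ be a nonnegative increasing function on the open subsets of a compact metric space. Suppose that $\kappa$ is continuous along increasing sequences and that $\kappa(W\cup W')+\kappa(W\cap W')\le\kappa(W)+\kappa(W')$. Put $\kappa(A):=\inf\{\kappa(W)\,|\,W\supset A\mbox{ open}\}$. Then $\kappa(A)=\sup\{\kappa(K)\,|\,K\subset A\mbox{ compact}\}$ for every Borel set $A$. The {\it Lusin--Souslin theorem} (see \cite[Section 15.A]{Ke}) says that an injective Borel map from a standard Borel space into a Polish space has Borel image.

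\begin{thm}\label{criterion}
Assume $(R)$. Then $X$ is $\mu$-tight and $\mu$-standard, and every $v\in\cs_\beta$ is $X$-q.c. Moreover, a countable subset of $\cs_\beta$ separates the points of $E$.
\end{thm}

\begin{proof}
Fix $v\in\cs_\beta$ and a compatible metric on $E$. Let $(B_j)$ be the closed balls with positive rational radii and centres in a countable dense set. Put $p_o:=U_\beta f_o$, $p_j:=R_\beta^{E\setminus B_j}p_o$, and
$$
\Phi:=(v,p_o,p_1,p_2,\dots):E\longrightarrow Q:=[0,a]^{\mathbb N},
$$
where $a$ bounds $v$ and $p_o$. All coordinates belong to $\cs_\beta$. By (\ref{red}), $p_o-p_j$ is strictly positive in the interior of $B_j$ and vanishes outside $B_j$. So if $\Phi(x_n)\to\Phi(x)$ and $x$ is interior to $B_j$, then $x_n\in B_j$ for large $n$. Hence $\Phi$ is injective, which proves the last assertion, and $\Phi^{-1}:\Phi(E)\to E$ is continuous.

The process $Z_t:=\Phi(X_t)$ is a.s.\ right continuous with left limits in $Q$, by the supermartingale property. For stopping times $T_n\nearrow T$, Lemma \ref{qlc} gives $Z_{T_n}\to Z_T$, and therefore $X_{T_n}\to X_T$, a.s.\ on $\{T<\zeta\}$.

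Choose $E_0\in\cb$ such that $\Phi$ is Borel on $E_0$ and a.s.\ $X_t\in E_0$ for all $t<\zeta$. By the Lusin--Souslin theorem, $N:=Q\setminus\Phi(E_0)$ is Borel. For open $W\subset Q$ put
$$
\tau_W:=\inf\{t\ge0\,|\,Z_t\in W\},\qquad\kappa(W):=E^\lambda\int_{\tau_W}^\infty e^{-\beta t}f_o(X_t)\,dt .
$$
We have $\tau_{W\cup W'}=\tau_W\wedge\tau_{W'}$ and $\tau_{W\cap W'}\ge\tau_W\vee\tau_{W'}$, and $\tau_{W_n}\searrow\tau_W$ if $W_n\nearrow W$. So Choquet's theorem applies to $\kappa$.

Let $K\subset N$ be compact, let $K^n$ be its open $1/n$-neighbourhood, and put $T_n:=\tau_{K^n}\nearrow T$. On $\{T<\zeta\}$ the point $Z_{T_n}$ lies in the closure of $K^n$, so $Z_T=\lim_nZ_{T_n}\in K$ a.s., whereas $Z_T\in\Phi(E_0)$. Hence $T\ge\zeta$ a.s., and $\kappa(K)\le\lim_n\kappa(K^n)=0$. By Choquet's theorem $\kappa(N)=0$. Thus there are decreasing open sets $W_k\supset N$ with $\lim_k\tau_{W_k}\ge\zeta$ a.s.

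The compact set $Q\setminus W_k$ is contained in $\Phi(E)$, so $\Phi^{-1}$ maps it homeomorphically onto a compact set $F_k\subset E$. Then $(F_k)$ is an $X$-nest, and $\Phi$ is continuous on each $F_k$. So $X$ is $\mu$-tight and $v$ is $X$-q.c. Finally, a.s., every $t\in(0,\zeta)$ satisfies $t<\tau_{W_k}$ for some $k$. Then $Z_{t-}\in Q\setminus W_k$, and $X_{t-}=\Phi^{-1}(Z_{t-})$ exists in $E$.
\end{proof}

\section{Applications}\label{s3}

We now work in the setting of \cite[Section 3.1]{BT}. Let $(\ca,D(\ca))$ be a semi-Dirichlet form and $(\ce,\cf)$ a generalized Dirichlet form on $L^2(E,\mu)$, with resolvents $(H_\alpha)$ and $(G_\alpha)$. They are associated with Borel right processes $Y$ and $X$ on $E$, with resolvents $(V_\alpha)$ and $(U_\alpha)$. That is, $V_\alpha g$ and $U_\alpha g$ are $\mu$-versions of $H_\alpha g$ and $G_\alpha g$ for $g\in L^2(E,\mu)$.

We write $(\cdot,\cdot)$ for the $L^2$ inner product and $\|u\|:=\ca_1(u,u)^{1/2}$ for the Hilbert norm of $D(\ca)$. The sector condition reads $|\ca_1(u,w)|\le K\|u\|\,\|w\|$. Reduced functions for $Y$ are denoted by $\overline R$. The hypotheses of \cite{BT}, with their original labels, are the following.

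\begin{enumerate}
\item[$(A2)$] Every $Y$-nest is an $X$-nest.
\item[$(C1)$] $\cf\subset D(\ca)$, and $\|u\|^2\le C\,\ce_1(u,u)$ for all $u\in\cf$, with a constant $C$.
\item[$(C2)$] $G_\gamma(L^2(E,\mu)_b)$ is dense in $D(\ca)$ for some $\gamma>0$.
\end{enumerate}

If $\mu(A)=0$, then $U_11_A=0$ $\mu$-a.e. Therefore, for $X$ and likewise for $Y$,
\begin{equation}\label{null}
u=u'\ \ \mu\mbox{-a.e.}\quad\Longrightarrow\quad\mbox{a.s., }\ u(X_t)=u'(X_t)\ \mbox{ for a.e. }t .
\end{equation}

We shall obtain $(R)$ from the next two conditions. They are stated for $X$, but they and Lemma \ref{energy} apply equally to $Y$.

\begin{enumerate}
\item[$(D1)$] For each $\beta>0$ there is $C_\beta$ such that $U_\beta g\in D(\ca)$ and $\|U_\beta g\|^2\le C_\beta\,(g,U_\beta g)$ for all $g\in\cl$.
\item[$(D2)$] If $u_k$, $k\ge1$, are functions in $D(\ca)$ with $\|u_k\|\le4^{-k}$ and $t\mapsto u_k(X_t)$ a.s.\ right continuous, then a.s., for every $t<\zeta$, we have $\sup_{s\le t}|u_k(X_s)|\le2^{-k}$ for all large $k$.
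\end{enumerate}

Since $\ce(u,u)\ge0$ and $\ce_\beta(G_\beta g,G_\beta g)=(g,G_\beta g)$, condition $(C1)$ implies $(D1)$ for $X$, with $C_\beta=C\max(1,1/\beta)$. For the same reason $Y$ always satisfies $(D1)$.

\begin{lemma}\label{energy}
Assume $(D1)$ and let $\beta>0$.
\begin{itemize}
\item[(i)] If $v\in\cs_\beta$ and $v\le u:=U_\beta g$ with $0\le g\in\cl$, then $v\in D(\ca)$ and $\|u-v\|^2\le C_\beta\,(g,u)$.
\item[(ii)] If $(D2)$ holds as well, then $(R)$ holds.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ By excessiveness and the resolvent equation,
\begin{equation}\label{approx}
v_n:=nU_{\beta+n}v\nearrow v,\qquad v_n=U_\beta g_n,\qquad 0\le g_n:=n(v-v_n)\in\cl .
\end{equation}
As $g_n\ge0$ and $0\le u-v_n\le u$, condition $(D1)$ gives
$$
\|u-v_n\|^2\le C_\beta\,(g-g_n,u-v_n)\le C_\beta\,(g,u).
$$
So $(v_n)$ is bounded in $D(\ca)$, and it converges to $v$ in $L^2$. Hence $v\in D(\ca)$, $v_n\to v$ weakly in $D(\ca)$, and the bound passes to the limit.

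$(ii)$ By Mazur's lemma there is a convex combination $w_k$ of the $v_n$, $n\ge k$, with $\|w_k-v\|\le4^{-k-1}$. Then $w_k\in U_\beta(\cl)$ and $v_k\le w_k\le v$, so $w_k\to v$ pointwise. Now apply $(D2)$ to $u_k:=w_{k+1}-w_k$.
\end{proof}

\subsection{The process of the semi-Dirichlet form}

For $u\in D(\ca)$ put $u^*:=\operatorname{ess\,sup}_{t\ge0}e^{-t}|u(Y_t)|$. By (\ref{null}) this does not depend on the version of $u$, up to null sets. If $t\mapsto u(Y_t)$ is right continuous, it is an ordinary supremum.

\begin{lemma}\label{maximal}
There is a constant $c$ such that $P^\lambda(u^*>\varepsilon)\le c\,\|u\|/\varepsilon$ for all $u\in D(\ca)$ and $\varepsilon>0$.
\end{lemma}

\begin{proof}
By {\it Stampacchia's theorem} (see \cite[Section I.2]{mr}), every nonempty closed convex set $\Gamma\subset D(\ca)$ contains an element $h$ with $\ca_1(h,w-h)\ge0$ for all $w\in\Gamma$. Take $\Gamma=\{w\,|\,w\ge u\ \mu\mbox{-a.e.}\}$. The choice $w=u$ gives $\|h\|\le K\|u\|$. Next take $w=h+\widehat H_{n+1}\psi$, where $0\le\psi\in L^2$ and $\widehat H_{n+1}$ is the adjoint of $H_{n+1}$, which preserves positivity. This gives
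$$
0\le\ca_1(h,\widehat H_{n+1}\psi)=(h-nH_{n+1}h,\psi).
$$
So $n(h-nH_{n+1}h)$ has a Borel version $g_n\ge0$, and $h_n:=V_1g_n$ is a $1$-excessive version of $nH_{n+1}h$. By Doob's inequality for nonnegative supermartingales,
$$
\varepsilon\,P^\lambda\big(\sup_te^{-t}h_n(Y_t)>\varepsilon\big)\le(f_o,h_n)\le K\|f_o\|_{L^2}\|u\| .
$$
Along a subsequence, $h_n\to h\ge u$ $\mu$-a.e. By (\ref{null}) and Fatou's lemma the same bound holds for $\operatorname{ess\,sup}_te^{-t}u(Y_t)$. Apply this to $u$ and to $-u$.
\end{proof}

\begin{prop}\label{transfer}
If $(A2)$ holds, then $X$ satisfies $(D2)$.
\end{prop}

\begin{proof}
If $\|u_k\|\le4^{-k}$, then by Lemma \ref{maximal} and the Borel--Cantelli lemma a.s.\ $u_k^*\le3^{-k}$ for large $k$. So $Y$ satisfies $(D2)$. By Lemma \ref{energy} and Theorem \ref{criterion}, applied to $Y$, the function $V_1g$ is $Y$-q.c.\ for every bounded Borel $g\in L^2$.

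Let $u_k\in D(\ca)$, $k\ge1$, be $Y$-q.c.\ with $\|u_k\|\le4^{-k}$, and let $(F_n)$ be a common $Y$-nest for these functions. By $(D2)$ for $Y$, the closed sets
\begin{equation}\label{nest}
F'_n:=\{x\in F_n\,|\ |u_k(x)|\le2^{-k}\mbox{ for all }k\ge n\}
\end{equation}
form a $Y$-nest. The series $\sum_ku_k$ converges uniformly on each $F_n'$, so its sum is $Y$-q.c. Since the functions $V_1g$ above form a dense subspace of $D(\ca)$, it follows that every element of $D(\ca)$ has a $Y$-q.c.\ version.

Now let $(u_k)$ be as in $(D2)$ for $X$, and let $\widetilde u_k$ be $Y$-q.c.\ versions. By $(A2)$ these are $X$-q.c. So $u_k(X)$ and $\widetilde u_k(X)$ are both right continuous, and by (\ref{null}) they are indistinguishable. The $Y$-nest (\ref{nest}) built from $(\widetilde u_k)$ is an $X$-nest by $(A2)$, and this gives $(D2)$ for $X$.
\end{proof}

\subsection{Quasi-regularity of the generalized Dirichlet form}

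We recall the notions attached to $\ce$. For open $O$, the reduced element $(G_1f_o)_O$ is the smallest $1$-excessive element of $L^2(E,\mu)$ that dominates $1_OG_1f_o$. An increasing sequence $(F_k)$ of closed sets is an {\it $\ce$-nest} if and only if $\lambda((G_1f_o)_{E\setminus F_k})\to0$ (see \cite[III, Propositions 1.7 and 2.10]{St}). By minimality, $(G_1f_o)_O\le R_1^OU_1f_o$ $\mu$-a.e. Hence
\begin{equation}\label{enest}
\mbox{every $X$-nest is an $\ce$-nest, and every $X$-q.c.\ function is $\ce$-q.c.}
\end{equation}
The process $X$ is {\it properly associated in the resolvent sense} with $\ce$ if $U_\alpha g$ is $\ce$-q.c.\ for all $\alpha>0$ and all bounded Borel $g\in L^2$. The form is {\it quasi-regular} if there is an $\ce$-nest of compact sets, the elements of a dense subset of $\cf$ have $\ce$-q.c.\ versions, and countably many $\ce$-q.c.\ versions of elements of $\cf$ separate the points outside an $\ce$-exceptional set.

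The theorem of \cite{BT} has one further conclusion. A set $M\in\cb$ is {\it $\lambda$-inessential} for $Y$ if $\lambda(M)=0$ and $Y$, started at any point outside $M$, almost surely never enters $M$. A function is {\it $\lambda$-fine} for $Y$ if it is finely continuous for $Y$ outside such a set. The conclusion is:

\begin{enumerate}
\item[$(B2)$] For some bounded $u_o>0$ which is $\beta$-excessive for $X$, all functions $v\le u_o$ which are $\beta$-excessive for $X$ are $\lambda$-fine for $Y$.
\end{enumerate}

Theorem 3.3 of \cite{BT} asserts $(i)$--$(iii)$ below under $(A2)$, $(C1)$ and $(C2)$. The case $\ce=\ca$, $X=Y$ is Fitzsimmons' theorem in the present setting.

\begin{thm}\label{main}
Assume $(A2)$ and $(C1)$. Then:
\begin{itemize}
\item[(i)] $X$ is $\mu$-tight and $\mu$-standard in the given topology of $E$, and it is properly associated in the resolvent sense with $(\ce,\cf)$.
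\item[(ii)] $(\ce,\cf)$ is quasi-regular.
\item[(iii)] If $(C2)$ also holds, then $(B2)$ holds for every $\beta>0$.
\end{itemize}
\end{thm}

\begin{proof}
$(i)$ The process $X$ satisfies $(D1)$ by $(C1)$, and $(D2)$ by Proposition \ref{transfer}. By Lemma \ref{energy}, Theorem \ref{criterion} applies to $X$ for every $\beta>0$. Proper association follows from (\ref{enest}), since $U_\beta g^\pm\in\cs_\beta$ for $g\in\cl$.

$(ii)$ By $(i)$ and (\ref{enest}) there is an $\ce$-nest of compact sets. The space $G_1(L^2(E,\mu)_b)$ is dense in $\cf$, as for any generalized Dirichlet form \cite[I, Remark 3.5]{St}, and its elements have $\ce$-q.c.\ versions by $(i)$. Finally, let $v$ run through a countable subset of $\cs_1$ that separates the points of $E$. The functions $v_n=U_1g_n$ from (\ref{approx}) belong to $\cf$ and to $\cs_1$, so they are $\ce$-q.c. They separate the points of $E$ because $v_n\nearrow v$.

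$(iii)$ We first show that every $X$-nest $(F_k)$ is a $Y$-nest. Put $O_k:=E\setminus F_k$, and let $D_0$ be the subspace of those $w\in D(\ca)$ that vanish $\mu$-a.e.\ on some $O_k$. Let $u=U_\gamma g$ with $0\le g\in\cl$. By Lemma \ref{energy}$(i)$, the functions $u-R_\gamma^{O_k}u$ lie in $D_0$ and are bounded in $D(\ca)$. By (\ref{red}) they converge to $u$ in $L^2$, hence weakly in $D(\ca)$. So $u$ is in the closure of $D_0$, and by $(C2)$ the space $D_0$ is dense in $D(\ca)$.

Put $p:=V_1f_o$ and $\xi_k:=e^{-D_{O_k}}p(Y_{D_{O_k}})$, where the entry times now refer to $Y$. Let $w\in D_0$. For large $k$ we have $p-w=p$ $\mu$-a.e.\ on $O_k$. Since $O_k$ is open and $Y$ and $p(Y)$ are right continuous, (\ref{null}) gives $\xi_k\le(p-w)^*$ a.s. By Lemma \ref{maximal},
$$
\limsup_kP^\lambda(\xi_k>\varepsilon)\le\frac c\varepsilon\inf_{w\in D_0}\|p-w\|=0 .
$$
As $0\le\xi_k\le1$, we get $\lambda(\overline R_1^{O_k}p)=E^\lambda\xi_k\to0$. So $(F_k)$ is a $Y$-nest.

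Now take $u_o:=U_\beta f_o$, and let $v\le u_o$ be $\beta$-excessive for $X$. By Theorem \ref{criterion}, $v$ is continuous on each member of an $X$-nest $(F_k)$, which is then a $Y$-nest. After passing to a subsequence, $s:=\sum_k\overline R_1^{O_k}p$ is $\lambda$-integrable. It is Borel and $1$-excessive for $Y$, so by Doob's inequality $M:=\{s=\infty\}$ is $\lambda$-inessential for $Y$. If $x\notin M$, then $\overline R_1^{O_k}p(x)<p(x)$ for some $k$, and so $P^x(D_{O_k}>0)=1$ by Blumenthal's zero-one law. Thus $F_k$ is a fine neighbourhood of $x$ for $Y$, and $v$ is finely continuous at $x$.
\end{proof}

\begin{rem}
\begin{itemize}
\item[(a)] Polar sets of a general right process need not have capacity zero (cf.\ \cite[Remark 2.3]{BT}). This causes no difficulty above, because Proposition \ref{transfer} identifies $u_k$ with $\widetilde u_k$ only along the paths of $X$.
\item[(b)] Condition $(C2)$ cannot be dropped from $(iii)$. Let $Y$ be reflecting Brownian motion on $E=[0,1]$, with $\mu$ the Lebesgue measure. Let $X$ stay at $0$ if it starts there, and otherwise behave as $Y$ killed on reaching $0$. Then $\ce$ is the restriction of $\ca$ to $\{u\,|\,u(0)=0\}$, so $(C1)$ holds. Every $Y$-nest is eventually equal to $E$, so $(A2)$ holds. But for any $u_o>0$ the function $u_o(0)1_{\{0\}}$ is $\beta$-excessive for $X$ and is not $\lambda$-fine for $Y$.
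\end{itemize}
\end{rem}

\end{document}
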